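\documentclass[11pt, letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{problem}[thm]{Problem}

\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\Cay}{\mathrm{Cay}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}

\begin{document}
\title[Forbidding One Cycle Type]{Forbidding One Cycle Type in the Symmetric Group: A Character Polynomial Approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\sigma\in S_n$ be an even permutation with $t\le n/2$ fixed points. We prove that if no quotient $a^{-1}b$ of two elements of a set $A\subseteq S_n$ is conjugate to $\sigma$, then $A$ has density at most $\binom{n}{t+1}^{-c}$, where $c>0$ is an absolute constant. Up to the value of $c$, this is optimal for every such $t$, and it is optimal for every individual cycle type when $t\le n^{1-\eps}$. In the latter range the Cayley graph generated by the class of $\sigma$ therefore has independence ratio $n^{-\Theta(t+1)}$ and chromatic number $n^{\Theta(t+1)}$. Keller, Lifshitz and Sheinfeld obtained the order of the independence ratio for $t<n^{1/3-\eps}$, and their bound stops at $e^{-n^{1/3-\eps}}$ for larger $t$. We use hypercontractivity for global functions to approximate the number of edges inside a set by a slowly growing polynomial in the number of fixed points. We then control the zeros of this polynomial through a positivity theorem for characters.
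\end{abstract}
\maketitle

\section{Introduction}

This paper determines how large a family of permutations can be when one cycle type is forbidden among the quotients of its members. Two permutations $a,b$ agree exactly at the fixed points of $a^{-1}b$, so the intersection problems for permutations are all questions about forbidden cycle types. Ellis, Friedgut and Pilpel~\cite{EFP} forbade all quotients with at most $t$ fixed points. Ellis and Lifshitz~\cite{EL}, Kupavskii and Zakharov~\cite{KZ}, and Keller, Lifshitz and Sheinfeld~\cite{KLScross} forbade only those with exactly $t$ fixed points, and Keevash and Long~\cite{KLong} treated the same problem for $t$ linear in $n$. Kane, Lovett and Rao~\cite{KLR} forbade all quotients that consist of a single nontrivial cycle.

In each of these problems many conjugacy classes are forbidden at once. The weakest condition of this kind forbids a single class, and an upper bound under that condition applies to every union of classes that contains it. Our main result (Theorem~\ref{thm:main}) gives the optimal such bound in terms of the number of fixed points, up to a constant in the exponent, for the classes that move at least half of the points.

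\subsection{The independence ratio of a conjugacy class}

We write $\mu(A)=|A|/n!$ for the \emph{density} of a set $A\subseteq S_n$. All logarithms are natural.

\begin{definition}
Let $1\ne\sigma\in S_n$. A set $A\subseteq S_n$ is \emph{$\sigma$-free} if there are no $a,b\in A$ with $a^{-1}b\in\sigma^{S_n}$. We denote by $\alpha(\sigma)$ the largest density of a $\sigma$-free set.
\end{definition}

Thus $\alpha(\sigma)$ is the independence ratio of $\Cay(S_n,\sigma^{S_n})$. If $\sigma$ is odd then this graph is bipartite and $\alpha(\sigma)=1/2$. If $\sigma$ is even then it consists of two copies of $\Cay(A_n,\sigma^{S_n})$, and the two graphs have the same independence ratio.

\begin{problem}\label{prob}
Given $n$ and $t$, how large can $\alpha(\sigma)$ be for an even permutation $\sigma\in S_n$ with $t$ fixed points?
\end{problem}

Independent sets in these graphs were studied by Ahmadi~\cite[Chapter 7]{Ahmadi}. A conjugation-invariant set $A$ is $\sigma$-free exactly when $\sigma\notin A^2$, so the problem also contains the covering problem for normal sets studied by Larsen and Shalev~\cite{LS}. To our knowledge, the best general bound is the following.

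\begin{thm}[{Keller, Lifshitz and Sheinfeld~\cite[Theorem 1.7]{KLS}}]\label{thm:KLS}
For each $\eps>0$ there exist $\delta,n_0>0$ such that if $n>n_0+t$ and $\sigma\in A_n$ has $t$ fixed points, then
\[
\alpha(\sigma)\le\max\left(e^{-(n-t)^{1/3-\eps}},\,(n-t)^{-\delta t}\right).
\]
\end{thm}

The pointwise stabilizer of $t+1$ points is $\sigma$-free. Hence Theorem~\ref{thm:KLS} has the correct form for $1\le t<n^{1/3-\eps}$. Beyond that range it does not improve as $t$ grows, and it leaves the order of $\log\alpha(\sigma)$ undetermined by a polynomial factor. We close this gap.

\begin{thm}\label{thm:main}
There exists an absolute constant $c>0$ such that the following holds. Let $1\ne\sigma\in A_n$ have $t$ fixed points. If $t\le n/2$ then
\[
\alpha(\sigma)\le\binom{n}{t+1}^{-c}.
\]
If $t>n/2$ then $\alpha(\sigma)\le e^{-c(n-t)}$.
\end{thm}

The first bound has a matching construction for every $t$. Together they solve Problem~\ref{prob} for $t\le n/2$, up to the constant in the exponent.

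\begin{thm}\label{thm:lower}
For all $n\ge6$ and $0\le t\le n/2$ there exists $\sigma\in A_n$ with $t$ fixed points such that
$\alpha(\sigma)\ge\binom{n}{t+1}^{-21}$.
\end{thm}

When $t\le n^{1-\eps}$, the remaining cycles of $\sigma$ do not affect the order of $\log\alpha(\sigma)$.

\begin{cor}\label{cor:every}
There exists an absolute constant $c>0$ such that the following holds for every $1\ne\sigma\in A_n$ with $t$ fixed points.
\begin{enumerate}
\item If $\eps>0$, $t\le n/2$ and $t+1\le n^{1-\eps}$, then
\[
n^{-(t+1)}\le\alpha(\sigma)\le n^{-c\eps(t+1)},
\]
and the chromatic number of $\Cay(S_n,\sigma^{S_n})$ lies between $n^{c\eps(t+1)}$ and $n^{t+1}$.
\item For all $t$, writing $k=\min(t+1,n-t)$, we have $n^{-k}\le\alpha(\sigma)\le e^{-ck}$.
\end{enumerate}
\end{cor}

For example, if $t=\lfloor n^{\beta}\rfloor$ with $1/3<\beta<1$, then $\alpha(\sigma)=\exp(-\Theta(n^\beta\log n))$, whereas Theorem~\ref{thm:KLS} gives $\exp(-n^{1/3-\eps})$. For individual classes with $t=n^{1-o(1)}$, part (2) determines $\log\alpha(\sigma)$ only up to a factor of $O(\log n)$, and we do not remove this factor.

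\subsection{Global independent sets}

A \emph{$d$-umvirate} is a coset of the pointwise stabilizer of $d$ points. We call $A\subseteq S_n$ \emph{$K$-global} if $|A\cap U|/|U|\le K^d\mu(A)$ for every $d$ and every $d$-umvirate $U$. We say that $A$ has \emph{constant sign} if it lies in one coset of $A_n$.

The proof of Theorem~\ref{thm:KLS} rests on a stability result~\cite[Theorem 1.8]{KLS}, which says that an $n^{\delta}$-global $\sigma$-free subset of $A_n$ has density at most $\exp(-n^{-\eps}\sqrt{n/t})$. That estimate weakens as $t$ grows. We show that if $\sigma$ does not have too many $2$-cycles, then fixed points in fact strengthen it.

\begin{thm}\label{thm:global}
There exists an absolute constant $c>0$ such that the following holds. Let $\sigma\in A_n$ have $t\le n/2$ fixed points and at most $2\sqrt{n(t+1)}$ cycles of length $2$. Let $K\ge2$, and let $A\subseteq S_n$ be a $K$-global $\sigma$-free set of constant sign. Then
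\[
\mu(A)\le\exp\left(-cK^{-2}\sqrt{n(t+1)}\right).
\]
\end{thm}

\subsection{Positivity of characters}

Our arguments use the signs of character values as well as their sizes. The simplest form of our positivity result is the following.

\begin{thm}\label{thm:positive}
Let $\sigma\in S_n$ have $t$ fixed points, and let $\lambda\vdash n$ satisfy
\[
n-\lambda_1\le\frac{(t-1)^2}{8(n+1)}.
\]
Then $\chi_\lambda(\sigma)>0$.
\end{thm}

The statement has content once $t$ is of order $\sqrt n$, and this threshold cannot be lowered. Indeed, for an involution we have $\chi_{(n-2,1,1)}(\sigma)=\frac{(t-1)(t-2)}2-\frac{n-t}2$, which is negative when $t\le\sqrt n/2$ and $n$ is large.

\subsection{Methods: Globalness, positivity and interpolation}

We begin as in~\cite{KLS}. We pass to a global restriction of $A$, expand the number of edges inside it over the irreducible representations, and bound the weight of each level by the level-$d$ inequality of Keevash and Lifshitz~\cite{KL}. In~\cite{KLS} the nontrivial representations are then shown to be negligible. This fails for large $t$: for a set of density $e^{-L}$, the first level alone may contribute about $tL/n$ times the main term.

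\subsubsection*{Positivity}
If $\sigma$ has few $2$-cycles, we show that all the levels that can be large contribute positively. The proof is an induction on ratios along Young's lattice, similar in form to Shearer's argument~\cite{Shearer} for the independence polynomial.

\subsubsection*{Interpolation}
If $\sigma$ has many $2$-cycles, the large terms may have either sign. We then let $\sigma$ vary, by exchanging $2$-cycles for pairs of fixed points. The number of edges inside $A$ is very close to a polynomial in the number $z$ of fixed points, in the spirit of the polynomial method of Nisan and Szegedy~\cite{NS}. Hypercontractivity bounds the growth of this polynomial in the complex plane, and positivity bounds it from below at one point. It follows that $A$ can avoid only a small fraction of the classes in the family.

\subsubsection*{From most classes to every class}
Finally, we divide the points into two parts and apply the last statement to each part. Two neighbours of the same element of $A$, one for each part, then differ by exactly the required cycle type. Combining two parts of the ground set through common neighbours is also a feature of the dependent random choice argument of Keevash and Long~\cite{KLong}.

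\subsection*{Structure of the paper}
Section~\ref{sec:poly} studies character polynomials and proves Theorem~\ref{thm:positive}. Section~\ref{sec:low} attaches a polynomial to each global set. Section~\ref{sec:lower} contains the constructions, including Theorem~\ref{thm:lower}. In Section~\ref{sec:few} we prove Theorem~\ref{thm:global}, and in Section~\ref{sec:many} we carry out the interpolation. Section~\ref{sec:main} combines the two to prove Theorem~\ref{thm:main} and Corollary~\ref{cor:every}.

\section{Growth and positivity of character polynomials}\label{sec:poly}

We use the standard notation for symmetric functions from~\cite[Chapter I]{Mac}: $p_r$ is a power sum, $s_\nu$ is a Schur function, and $\langle\cdot,\cdot\rangle$ is the Hall pairing. We write $f^{\nu/\kappa}$ for the number of standard tableaux of shape $\nu/\kappa$, and $f^\nu=f^{\nu/\varnothing}$.

\subsection{A recursion}
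Let $\mm=(m_1,m_2,\ldots)$ be a finitely supported sequence of complex numbers. Define the formal series
\[
\Phi_\mm=\exp\Big(-\sum_{r\ge1}\frac{p_r}{r}\Big)\prod_{\ell\ge1}(1+p_\ell)^{m_\ell},
\]
and put
\[
X_\nu(\mm)=\langle\Phi_\mm,s_\nu\rangle,\qquad b_r(\mm)=1+\sum_{\ell\mid r}\ell\,|m_\ell|.
\]
Each $X_\nu$ is a polynomial in $\mm$, and $X_\varnothing=1$. For $\sigma\in S_n$ let $\mm(\sigma)$ be the sequence in which $m_\ell$ is the number of $\ell$-cycles of $\sigma$. Whenever $\lambda=(n-|\nu|,\nu)$ is a partition, we have the classical identity
\begin{equation}\label{eq:frob}
\chi_\lambda(\sigma)=X_\nu(\mm(\sigma)).
\end{equation}
To see it, set the first variable equal to $1$ in Frobenius' character formula. Each $p_\ell$ becomes $1+p_\ell$, and the Vandermonde determinant splits off the factor $\prod_i(1-x_i)=\exp(-\sum_rp_r/r)$.

\begin{lem}\label{lem:rec}
For every nonempty partition $\nu$,
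\[
|\nu|\,X_\nu(\mm)=\sum_{r=1}^{|\nu|}\ \sum_{\kappa\subseteq\nu,\ |\nu/\kappa|=r}a_{\nu/\kappa}\,X_\kappa(\mm),
\]
where $|a_{\nu/\kappa}|\le b_r(\mm)f^{\nu/\kappa}$, and $a_{\nu/\kappa}=m_1-1$ when $r=1$.
\end{lem}

\begin{proof}
Let $E$ be the derivation that multiplies each homogeneous symmetric function by its degree. Taking a logarithmic derivative gives $E\Phi_\mm=\big(\sum_{r\ge1}\Psi_r\big)\Phi_\mm$, where
\[
\Psi_r=-p_r+\sum_{\ell\mid r}(-1)^{r/\ell-1}\,\ell m_\ell\,p_\ell^{\,r/\ell}
\]
is homogeneous of degree $r$. Pairing with $s_\nu$ gives the recursion with $a_{\nu/\kappa}=\langle\Psi_rs_\kappa,s_\nu\rangle$. For $\rho\vdash r$, the number $\langle p_\rho s_\kappa,s_\nu\rangle$ vanishes unless $\kappa\subseteq\nu$. If $\kappa\subseteq\nu$, it is a value of the skew character $\chi^{\nu/\kappa}$ of $S_r$, and so its modulus is at most the degree $f^{\nu/\kappa}$. Finally, $\Psi_1=(m_1-1)p_1$.
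\end{proof}

We use Young's branching rule in the form
\begin{equation}\label{eq:branch}
f^{\nu/\tau}=\sum_{\tau\subseteq\kappa\subseteq\nu,\ |\nu/\kappa|=r}f^{\nu/\kappa}f^{\kappa/\tau}\qquad(0\le r\le|\nu/\tau|).
\end{equation}

\subsection{Growth}

\begin{lem}\label{lem:growth}
Define $h_d\ge0$ by $\sum_dh_dy^d=\exp\big(\sum_rb_r(\mm)y^r/r\big)$. Then $|X_\nu(\mm)|\le f^\nu h_{|\nu|}$ for every $\nu$.
\end{lem}

\begin{proof}
We have $h_0=1$ and $dh_d=\sum_{r=1}^db_rh_{d-r}$. Let $|\nu|=d\ge1$. By Lemma~\ref{lem:rec}, induction and~\eqref{eq:branch},
\[
d\,|X_\nu(\mm)|\le\sum_{r=1}^db_rh_{d-r}\sum_{|\nu/\kappa|=r}f^{\nu/\kappa}f^\kappa=d\,h_df^\nu.\qedhere
\]
\end{proof}

\subsection{Positivity}
In the next lemma the entries of $\mm$ need not be integers, and those after the first may be negative.

\begin{lem}\label{lem:positive}
Let $\mm$ be real with $m_1>1$, and let $x>0$ satisfy
\[
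\sum_{r\ge2}b_r(\mm)x^{r-1}\le\frac{m_1-1}2.
\]
Then $X_\nu(\mm)>0$ for every $\nu$ with $|\nu|\le x(m_1-1)/2$.
\end{lem}

\begin{proof}
Write $X_\nu=X_\nu(\mm)$ and
\[
Y_r(\nu)=\sum_{\kappa\subseteq\nu,\ |\nu/\kappa|=r}f^{\nu/\kappa}X_\kappa .
\]
We prove by induction on $|\nu|$ that $X_\nu>0$ and $Y_1(\nu)\le xX_\nu$. Both hold for $\nu=\varnothing$.

Let $\nu$ be nonempty. By the induction hypothesis $Y_1(\nu)>0$. By~\eqref{eq:branch} and the induction hypothesis, for every $r\ge1$,
\[
Y_{r+1}(\nu)=\sum_{|\nu/\kappa|=r}f^{\nu/\kappa}Y_1(\kappa)\le xY_r(\nu).
\]
Hence $Y_r(\nu)\le x^{r-1}Y_1(\nu)$. All the $X_\kappa$ with $\kappa\subsetneq\nu$ are positive, so Lemma~\ref{lem:rec} gives
\[
|\nu|X_\nu\ge(m_1-1)Y_1(\nu)-\sum_{r\ge2}b_rY_r(\nu)\ge\frac{m_1-1}{2}\,Y_1(\nu).
\]
Therefore $X_\nu>0$, and $Y_1(\nu)\le\frac{2|\nu|}{m_1-1}X_\nu\le xX_\nu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:positive}]
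If $t\le1$ then $\lambda=(n)$. Otherwise put $x=\frac{t-1}{4(n+1)}\le\frac12$. We have $b_r(\mm(\sigma))\le n+1$ for all $r$, so $\sum_{r\ge2}b_rx^{r-1}\le2(n+1)x=\frac{t-1}2$. Now apply Lemma~\ref{lem:positive} and~\eqref{eq:frob}.
\end{proof}

\section{The polynomial of a global set}\label{sec:low}

\subsection{Restrictions}
Let $R\subseteq[n]$, and let $\Sym(R)$ be the group of permutations that fix every point outside $R$. A \emph{restriction of $A$ to $R$} is a set of the form $B=a_0^{-1}A\cap\Sym(R)$ with $a_0\in S_n$. We view it as a subset of $S_{|R|}$, measure its density there, and call it a \emph{$d$-restriction} if $|R|=n-d$. Three facts follow directly from the definition.
\begin{itemize}
\item For every $R$, some restriction to $R$ has density at least $\mu(A)$.
\item If $A$ has constant sign then so does each of its restrictions.
\item If $A$ is $\sigma$-free and $\sigma$ has at least $d$ fixed points, then each $d$-restriction is $\sigma'$-free, where $\sigma'\in S_{n-d}$ is obtained by deleting $d$ fixed points of $\sigma$.
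\end{itemize}
We also need the standard way of finding a global restriction.

\begin{lem}\label{lem:restrict}
Let $K>1$ and let $A\subseteq S_n$ be nonempty. Then for some $d\le\log(1/\mu(A))/\log K$, the set $A$ has a $K$-global $d$-restriction of density at least $\mu(A)$.
\end{lem}

\begin{proof}
Choose $d$ and a $d$-restriction $B$ that maximize $K^{-d}\mu(B)$. Then $B$ is $K$-global by maximality, and $K^d\mu(A)\le\mu(B)\le1$.
\end{proof}

\subsection{Weights and eigenvalues}
For $g\colon S_n\to\mathbb R$ let $g^{=\lambda}$ be its projection to the $\lambda$-isotypic component of $L^2(S_n)$, with respect to the uniform probability measure. We rely on two known theorems. The first is a consequence of hypercontractivity for global functions. In the terminology of~\cite{KL}, our $K$-global sets are $\sqrt K$-global.

\begin{thm}[{Keevash and Lifshitz~\cite[Theorem 1.8]{KL}}]\label{thm:leveld}
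There exists an absolute constant $C_0$ such that the following holds. Let $K>1$ and let $A\subseteq S_n$ be nonempty and $K$-global. Put $g=1_A/\mu(A)$ and $L=\log(1/\mu(A))$. If $1\le d\le\min(L/8,10^{-5}n)$, then
\[
\sum_{\lambda_1=n-d}\|g^{=\lambda}\|_2^2\le\left(\frac{C_0K^2L}{d}\right)^d.
\]
\end{thm}

\begin{thm}[{Roichman~\cite[Theorem 1]{Roi}}]\label{thm:roichman}
There exist absolute constants $\beta>0$ and $0<q<1$ such that the following holds. If $n>4$, $\lambda\vdash n$, and $\sigma\in S_n$ moves $s$ points, then
\[
\frac{|\chi_\lambda(\sigma)|}{\chi_\lambda(1)}\le\max\left(\frac{\lambda_1}n,\frac{\lambda_1'}n,q\right)^{\beta s}.
\]
Here $\lambda'$ is the partition conjugate to $\lambda$.
\end{thm}

If $\nu\vdash d\le n/2$ and $\lambda=(n-d,\nu)$, then
\begin{equation}\label{eq:dim}
\chi_\lambda(1)\ge\binom{n-d}{d}f^\nu.
\end{equation}
This is standard; see Lifshitz and Marmor~\cite[Lemma 3.1]{LM}. It counts the tableaux whose first row begins with $1,\ldots,d$.

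\begin{proposition}\label{prop:poly}
There exist absolute constants $0<\gamma\le1\le C_1$ such that the following holds. Let $n\ge 2$ and $K\ge2$, and let $A\subseteq S_n$ be a nonempty $K$-global set of constant sign. Put $L=\log(1/\mu(A))$, let $L\le D\le10^{-5}n$, and put $\theta=C_1K^2D/n$. Then there is a polynomial
\[
P(\mm)=\sum_{|\nu|\le D}w_\nu X_\nu(\mm),\qquad w_\varnothing=1,\quad w_\nu\ge0,
\]
with the following properties.
\begin{enumerate}
\item For every $\mm$ and every $0<y<1$,
\[
\sum_{|\nu|\le D}w_\nu\left(\frac y\theta\right)^{|\nu|}|X_\nu(\mm)|\le\exp\Big(\sum_{r\ge1}b_r(\mm)\frac{y^r}{r}\Big).
\]
\item If $\sigma\in A_n$ has at most $n/2$ fixed points and $A$ is $\sigma$-free, then
\[
|P(\mm(\sigma))|\le\tfrac12e^{L-\gamma D}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Since $L\ge\log2$, the hypotheses force $n>4$. Let $g=1_A/\mu(A)$ and $W_\lambda=\|g^{=\lambda}\|_2^2$. Then $W_{(n)}=1$ and $\sum_\lambda W_\lambda=e^L$. For $|\nu|\le D$ set $w_\nu=W_\lambda/\chi_\lambda(1)$, where $\lambda=(n-|\nu|,\nu)$.

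Let $1\le d\le D$ and $C=\max(C_0,e^8)$. We claim that $\sum_{\lambda_1=n-d}W_\lambda\le(CK^2D/d)^d$. For $d\le L/8$ this follows from Theorem~\ref{thm:leveld}. For $d>L/8$ the sum is at most $e^L\le e^{8d}$, and the claim follows since $d\le D$. By~\eqref{eq:dim} we have $\chi_{(n-d,\nu)}(1)\ge(n/2d)^df^\nu$. Taking $C_1=2C$, we obtain
\[
\sum_{\nu\vdash d}w_\nu f^\nu\le\theta^d.
\]
Property (1) now follows from Lemma~\ref{lem:growth}.

For (2), let $a$ be uniform in $S_n$, and let $\pi$ be uniform in $\sigma^{S_n}$ and independent of $a$. Averaging over the class acts on the $\lambda$-isotypic component as the scalar $\chi_\lambda(\sigma)/\chi_\lambda(1)$. Since $A$ is $\sigma$-free,
\begin{equation}\label{eq:zero}
0=\mathbb E[g(a)g(a\pi)]=\sum_{\lambda\vdash n}W_\lambda\frac{\chi_\lambda(\sigma)}{\chi_\lambda(1)}.
\end{equation}
As $A$ has constant sign, we have $\mathrm{sign}\cdot g=\pm g$, and so $W_{\lambda'}=W_\lambda$. As $\sigma$ is even, $\chi_{\lambda'}(\sigma)=\chi_\lambda(\sigma)$. No partition has both $\lambda_1\ge n-D$ and $\lambda_1'\ge n-D$, because $\lambda_1+\lambda_1'\le n+1$. By~\eqref{eq:frob}, the partitions satisfying one of these two inequalities therefore contribute exactly $2P(\mm(\sigma))$ to~\eqref{eq:zero}.

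For every other $\lambda$, Theorem~\ref{thm:roichman} gives
\[
\frac{|\chi_\lambda(\sigma)|}{\chi_\lambda(1)}\le\left(1-\frac{(1-q)D}{n}\right)^{\beta n/2}\le e^{-\gamma D},
\]
where $\gamma=\min(1,\beta(1-q)/2)$. These partitions contribute at most $e^{L-\gamma D}$ in absolute value, which proves (2).
\end{proof}

\section{Matching lower bounds}\label{sec:lower}

A subgroup that contains no conjugate of $\sigma$ is $\sigma$-free, and so are all of its cosets.

\begin{lem}\label{lem:lower}
Let $1\ne\sigma\in S_n$ have $t$ fixed points. Then $\Cay(S_n,\sigma^{S_n})$ has chromatic number at most $\min(n^{t+1},n^{n-t})$. In particular, $\alpha(\sigma)\ge n^{-\min(t+1,\,n-t)}$.
\end{lem}

\begin{proof}
The cosets of the pointwise stabilizer of $t+1$ points form a proper colouring with at most $n^{t+1}$ colours. The graph is regular of degree $|\sigma^{S_n}|<n^{n-t}$, so the greedy colouring uses at most $n^{n-t}$ colours.
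\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $s=n-t\ge3$. If $s$ is odd let $\sigma$ be an $s$-cycle, and if $s$ is even let $\sigma$ be a product of two disjoint cycles of length $s/2$. Then $\sigma$ is even, and its nontrivial cycles have a common length $\ell\ge\max(2,n/4)$.

Suppose that $t+1<n/4$. Then $\sigma$ has no invariant set of size $t+1$. The setwise stabilizer of such a set is therefore $\sigma$-free, and its density is $\binom n{t+1}^{-1}$.

Suppose that $t+1\ge n/4$. Since $\ell-1\ge n/8$, we can divide $[n]$ into at most $8$ parts of size less than $\ell$. The corresponding Young subgroup is $\sigma$-free and has density at least $8^{-n}$. As $t+1\le2n/3$, we have $\binom n{t+1}\ge(3/2)^{n/4}$, and hence $8^n\le\binom n{t+1}^{21}$.
\end{proof}

\section{Classes with few $2$-cycles}\label{sec:few}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
Put $T=t+1$, $\delta=T/n\le1$ and $\mm=\mm(\sigma)$. Let
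\[
D=\frac{\sqrt{nT}}{10^5C_1K^2},
\]
and suppose for a contradiction that $L=\log(1/\mu(A))\le\gamma D$. Proposition~\ref{prop:poly} applies with $\theta=10^{-5}\sqrt\delta$, and it gives $|P(\mm)|\le1/2$. We will show that $P(\mm)\ge3/4$.

We have $b_1=T$, $b_2=T+2m_2\le5n\sqrt\delta$, and $b_r\le2n$ for all $r$. Hence for $0<x\le\sqrt\delta/2$,
\begin{equation}\label{eq:br}
\sum_{r\ge2}b_rx^{r-1}\le5n\sqrt\delta\,x+4nx^2\le7n\sqrt\delta\,x.
\end{equation}
We split the sum defining $P(\mm)$ at $d_0=T\sqrt\delta/200$.

We first claim that $X_\nu(\mm)>0$ whenever $|\nu|\le d_0$. This is trivial if $d_0<1$. Otherwise $T\ge200$, and so $t-1\ge T/2$. For $x=\sqrt\delta/50$, the sum in~\eqref{eq:br} is at most $7T/50\le(t-1)/2$, and $x(t-1)/2\ge d_0$. The claim follows from Lemma~\ref{lem:positive}. The terms with $|\nu|\le d_0$ thus add up to at least $w_\varnothing X_\varnothing=1$.

For the remaining terms take $y=\sqrt\delta/400$, so that $y/\theta=250$. By~\eqref{eq:br},
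\[
\sum_{r\ge1}b_r\frac{y^r}r\le y\left(T+\frac{7T}{400}\right)\le2yT=d_0.
\]
Proposition~\ref{prop:poly}(1) now gives
\[
\sum_{d_0<|\nu|\le D}w_\nu|X_\nu(\mm)|\le250^{-(\lfloor d_0\rfloor+1)}e^{d_0}\le\frac e{250}<\frac14.
\]
Hence $P(\mm)\ge3/4$, a contradiction. The theorem holds with $c=\gamma/(10^5C_1)$.
\end{proof}

\section{Forbidding many classes}\label{sec:many}

In this section we show that a large set cannot avoid many classes that differ only in their numbers of fixed points and $2$-cycles. We use the following form of Hermite's interpolation formula.

\begin{lem}\label{lem:interp}
Let $0\le z_1<\cdots<z_k$ be integers, let $z_0>z_k$ be real, and let $Q$ be a polynomial. Then
\[
|Q(z_0)|\le\frac{(2z_0)^{k-1}}{(k-1)!}\max_{1\le j\le k}|Q(z_j)|+\frac{10}{9}\cdot9^{-k}\max_{|z|=10z_0}|Q(z)|.
\]
\end{lem}

\begin{proof}
Let $\omega(z)=\prod_{j=1}^k(z-z_j)$. By the residue theorem,
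\[
Q(z_0)=\sum_{j=1}^kQ(z_j)\prod_{\substack{1\le i\le k\\ i\ne j}}\frac{z_0-z_i}{z_j-z_i}
+\frac1{2\pi\sqrt{-1}}\oint_{|z|=10z_0}\frac{Q(z)\,\omega(z_0)}{(z-z_0)\,\omega(z)}\,dz.
\]
The $j$th product has modulus at most $z_0^{k-1}/((j-1)!\,(k-j)!)$, and these bounds add up to $(2z_0)^{k-1}/(k-1)!$. On the circle we have $|z-z_j|\ge9z_0$ for $0\le j\le k$, while $|\omega(z_0)|\le z_0^k$. This gives the second term.
\end{proof}

\begin{proposition}\label{prop:many}
There exists an absolute constant $\delta_0>0$ such that the following holds. Let $T$ be a positive integer with $\delta=T/n\le\delta_0$, and let $k\ge T/200$. Suppose that $\sigma_1,\ldots,\sigma_k\in A_n$ have the same number of $\ell$-cycles for every $\ell\ge3$, and that their numbers of fixed points $t_1<\cdots<t_k$ satisfy $T/5\le t_j+1\le T$. If $A\subseteq S_n$ has constant sign and is $\sigma_j$-free for every $j$, then
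\[
\mu(A)\le\delta^{T/200}.
\]
\end{proposition}

\begin{proof}
Throughout the proof we assume that $\delta$ is sufficiently small in terms of $\gamma$ and $C_1$. Suppose that $\mu(A)>\delta^{T/200}$, and put $K=\delta^{-1/20}$. Lemma~\ref{lem:restrict} gives a $K$-global $d$-restriction $B\subseteq S_{n'}$ with $d\le T/10$, $n'=n-d\ge n/2$ and
\[
L:=\log\frac1{\mu(B)}\le\frac{T}{200}\log\frac1\delta.
\]
Since $d<t_j+1$, we may delete $d$ fixed points of $\sigma_j$. The resulting permutation $\sigma_j'$ has $z_j=t_j-d$ fixed points, where $0\le z_j<T\le n'/2$, and $B$ is $\sigma_j'$-free.

Apply Proposition~\ref{prop:poly} to $B$ with $D=n\delta^{9/10}=T\delta^{-1/10}$. This is allowed, as $L\le D\le10^{-5}n'$, and we have $\theta\le2C_1\delta^{4/5}$.

Let $m_\ell$, for $\ell\ge3$, be the common number of $\ell$-cycles of the $\sigma_j'$, and let $N=n'-\sum_{\ell\ge3}\ell m_\ell$. Define
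\[
\mm_z=\left(z,\frac{N-z}2,m_3,m_4,\ldots\right),\qquad Q(z)=P(\mm_z).
\]
Then $Q$ is a polynomial, and $\mm_{z_j}=\mm(\sigma_j')$. For complex $z$ with $|z|\le n$ we have
\begin{equation}\label{eq:bz}
b_1(\mm_z)=1+|z|,\qquad b_r(\mm_z)\le1+2|z|+n'\le4n\quad\text{for all }r.
\end{equation}
Put $z_0=n\delta^{2/5}=T\delta^{-3/5}$, so that $\max(2,T)<z_0\le n/10$. We make three estimates on $Q$.

\smallskip
\emph{$Q$ is small at the points $z_j$.} By Proposition~\ref{prop:poly}(2),
\[
|Q(z_j)|\le\exp\left(\frac T{200}\log\frac1\delta-\gamma T\delta^{-1/10}\right)\le\delta^{2T}\qquad(1\le j\le k).
\]

\emph{$Q$ grows slowly.} Let $|z|=10z_0$. By~\eqref{eq:bz} and Proposition~\ref{prop:poly}(1) with $y=\theta$,
\[
\log|Q(z)|\le11z_0\theta+4n\theta^2\le22C_1T\delta^{1/5}+16C_1^2T\delta^{3/5}\le\frac T{200}\le k.
\]

\emph{$Q$ is not small at $z_0$.} Let $x=4\delta^{1/2}$. By~\eqref{eq:bz},
\[
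\sum_{r\ge2}b_r(\mm_{z_0})x^{r-1}\le8nx=32n\delta^{1/2}\le\frac{z_0}4\le\frac{z_0-1}2.
\]
Moreover, $x(z_0-1)/2\ge xz_0/4=D$. By Lemma~\ref{lem:positive}, $X_\nu(\mm_{z_0})>0$ for all $|\nu|\le D$. As the $w_\nu$ are nonnegative, $Q(z_0)\ge1$.

\smallskip
We now apply Lemma~\ref{lem:interp}. The $t_j$ are distinct, so $k\le T$, and hence
\[
\frac{(2z_0)^{k-1}}{(k-1)!}=\left(\frac{2z_0}T\right)^{k-1}\frac{T^{k-1}}{(k-1)!}\le\left(2e\delta^{-3/5}\right)^T\le\delta^{-T}.
\]
The three estimates give
\[
1\le Q(z_0)\le\delta^T+\frac{10}9\left(\frac e9\right)^k<1,
\]
which is a contradiction.
\end{proof}

\section{Forbidding one class}\label{sec:main}

We first treat the classes in which a small proportion of the points are fixed.

\begin{proposition}\label{prop:one}
There exists an absolute constant $0<\delta_1<1/e$ such that the following holds. Let $\sigma\in A_n$ have $t$ fixed points, put $T=t+1$, and suppose that $\delta=T/n\le\delta_1$. Then $\alpha(\sigma)\le\delta^{T/1000}$.
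\end{proposition}

\begin{proof}
Again we assume throughout that $\delta$ is sufficiently small. There is a $\sigma$-free set $A$ of constant sign with $\mu(A)\ge\alpha(\sigma)/2$, so it suffices to show that $\mu(A)\le\delta^{T/500}$. Let $m_2$ be the number of $2$-cycles of $\sigma$.

\smallskip
\emph{Case 1: $T\le200$.} Apply Proposition~\ref{prop:many} with $k=1$ and $\sigma_1=\sigma$.

\smallskip
\emph{Case 2: $m_2\le\sqrt{nT}$.} Suppose that $\mu(A)>\delta^{T/200}$, and put $K=\delta^{-1/20}$. By Lemma~\ref{lem:restrict}, $A$ has a $K$-global $d$-restriction $B$ with $d\le T/10$ and $\mu(B)>\delta^{T/200}$. In particular $d\le t$, so $B$ is $\sigma'$-free, where $\sigma'$ is $\sigma$ with $d$ fixed points deleted. Put $n'=n-d\ge0.9n$ and $T'=T-d\ge0.9T$. Then $m_2\le2\sqrt{n'T'}$, and Theorem~\ref{thm:global} gives
\[
\frac T{200}\log\frac1\delta>\log\frac1{\mu(B)}\ge cK^{-2}\sqrt{n'T'}\ge0.9\,c\,T\delta^{-2/5}.
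\]
This is false for small $\delta$.

\smallskip
\emph{Case 3: $T>200$ and $m_2>\sqrt{nT}$.} Let $n_1$ be a multiple of $4$ between $\sqrt{nT}/2$ and $\sqrt{nT}$, and put $n_2=n-n_1$. Then $T/n_i\le2\sqrt\delta\le\delta_0$ for $i=1,2$, and $t\le n_1$. Fix a partition $[n]=R_1\sqcup R_2$ with $|R_i|=n_i$.

Let $\cU$ be the set of multiples of $4$ in $[t/4,3t/4]$. We have $T/10\le t/8-1\le|\cU|\le T$. For each $u\in\cU$ choose permutations of $R_1$ and $R_2$ as follows.
\begin{itemize}
\item $\sigma_{1,u}\in\Sym(R_1)$ has $u$ fixed points in $R_1$ and $(n_1-u)/2$ cycles of length $2$.
\item $\sigma_{2,u}\in\Sym(R_2)$ has $t-u$ fixed points in $R_2$, has $m_2-(n_1-u)/2$ cycles of length $2$, and has the same number of $\ell$-cycles as $\sigma$ for every $\ell\ge3$.
\end{itemize}
The product $\sigma_{1,u}\sigma_{2,u}$ is conjugate to $\sigma$. The first factor is even because $4\mid n_1-u$, and hence so is the second.

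For $a\in A$ and $i\in\{1,2\}$, let $\cU_i(a)$ be the set of $u\in\cU$ such that $a\pi\in A$ for some $\pi\in\Sym(R_i)$ with the cycle type of $\sigma_{i,u}$. The sets $\cU_1(a)$ and $\cU_2(a)$ are disjoint. Indeed, if $\pi_1$ and $\pi_2$ witness that $u$ lies in both, then $a\pi_1,a\pi_2\in A$, and
\[
(a\pi_1)^{-1}(a\pi_2)=\pi_1^{-1}\pi_2
\]
is conjugate to $\sigma$.

By the pigeonhole principle there are $\cV\subseteq\cU$ and $A'\subseteq A$ with $\mu(A')\ge2^{-T}\mu(A)$, such that $\cU_1(a)=\cV$ for all $a\in A'$. If $|\cV|\le|\cU|/2$, let $i=1$ and $\cW=\cU\setminus\cV$. Otherwise let $i=2$ and $\cW=\cV$. In both cases $|\cW|\ge T/20$, and $\cW\cap\cU_i(a)=\varnothing$ for all $a\in A'$.

Let $B$ be a restriction of $A'$ to $R_i$ of density at least $\mu(A')$. Then $B$ has constant sign, and it is $\sigma_{i,u}$-free for every $u\in\cW$. Both $u+1$ and $t-u+1$ lie in $[T/5,T]$, so the permutations $\sigma_{i,u}$ with $u\in\cW$ satisfy the hypotheses of Proposition~\ref{prop:many} in $S_{n_i}$. We conclude that
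\[
2^{-T}\mu(A)\le\mu(B)\le\big(2\sqrt\delta\big)^{T/200}.
\]
Therefore $\mu(A)\le(2^{201}\sqrt\delta)^{T/200}\le\delta^{T/500}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $T=t+1$, $\delta=T/n$ and $s=n-t$. If $\delta\le\delta_1$ then $t\le n/2$ and $\binom nT\le(e/\delta)^T\le\delta^{-2T}$, so the theorem follows from Proposition~\ref{prop:one}.

Suppose that $\delta>\delta_1$. We will show that $\alpha(\sigma)\le e^{-c's}$ for an absolute constant $c'>0$. This suffices, because $\binom nT\le2^n\le4^s$ when $t\le n/2$.

Let $T'=\lfloor\delta_1s\rfloor<T$. If $T'=0$ then $s<1/\delta_1$, and it is enough to note that $\alpha(\sigma)\le1/2$, since a $\sigma$-free set $A$ is disjoint from $A\sigma$. Otherwise, delete $T-T'\le t$ fixed points of $\sigma$. The resulting permutation $\sigma'$ acts on at least $s$ points and fixes $T'-1$ of them. Passing to a densest restriction and applying Proposition~\ref{prop:one}, we get
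\[
\alpha(\sigma)\le\alpha(\sigma')\le\delta_1^{T'/1000}\le e^{-\delta_1s/2000}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:every}]
The lower bounds on $\alpha(\sigma)$ and the upper bound on the chromatic number are contained in Lemma~\ref{lem:lower}. The upper bounds on $\alpha(\sigma)$ follow from Theorem~\ref{thm:main} and the inequality $\binom nT\ge(n/T)^T$, where $T=t+1$. In part (1) we have $n/T\ge n^\eps$. In part (2), if $t\le n/2$ then $n/T\ge6/5$, as $n\ge3$. Finally, the chromatic number is at least $1/\alpha(\sigma)$.
\end{proof}

\end{document}
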